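\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathsf}
\newcommand{\on}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}

\title[Elgebras and their uplifts]{Elgebras and their uplifts: a classification of the maximal gauged supergravities with a higher-dimensional origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which maximal gauged supergravities in four to eight dimensions arise from eleven-dimensional or type II supergravity by a generalised Scherk--Schwarz reduction. We prove that every embedding tensor, with or without trombone, descends from a ``core'' belonging to one of five families, and that it lacks an uplift exactly when its core is on a short list. In particular, all gaugings in seven and eight dimensions and all Lagrangian gaugings in six dimensions have an uplift, and over the complex numbers the $\omega$-deformed $\ms{SO}(8)$ theories are the only exceptions.
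\end{abstract}

\maketitle

\section{Introduction}
\subsection{Elgebras and gauged supergravity}
A maximal gauged supergravity in $D=11-n$ dimensions is determined by its embedding tensor, which obeys a linear and a quadratic constraint \cite{dWST,LS}. In the language of Bugden, Hul\'ik, Valach and Waldram \cite{BHVW}, this tensor is an \emph{elgebra}: a Leibniz bracket of a particular kind on a representation $E$ of $\ms E_{n(n)}\times\R^+$.

The theory is a consistent truncation of eleven-dimensional or type II supergravity whenever the bracket is realised by a frame of an exceptional tangent bundle \cite{LSCW,HoS}. Such a frame is called a Leibniz parallelisation, or an \emph{uplift} of the elgebra. Group manifolds and the spheres $S^4$, $S^5$, $S^7$ give the classical examples.

\subsection{The uplift problem}
Which elgebras have an uplift? The question is stated in this form in \cite{BHVW2}. Inverso \cite{Inverso} reduced it to the existence of a suitable subalgebra. His criterion was recast in terms of algebroids in \cite{BHVW,BHVW2,HV,HMVW}, and Hassler and Sakatani \cite{HaS} turned it into a list of the components which may be non-zero in a suitable duality frame.

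These results do not say which solutions of the quadratic constraint possess such a frame. For Lagrangian gaugings in $D=9$ and $D=8$ this was settled in \cite{DFMR} by listing all duality orbits, each of which has an uplift. According to the review \cite{IT}, no such list is available already for $D=7$. In lower dimensions particular families are understood. The $\ms{CSO}$ gaugings and their dyonic versions have uplifts \cite{HoS,IST}, while the $\omega$-deformed $\ms{SO}(p,q)$ gaugings of \cite{DIT} do not \cite{LSCW2,Inverso}. For $D=4$, a given frame allows only half of the $968$ components \cite{HaS}, so one might expect most gaugings to have no uplift.

\subsection{Summary of results}
We solve the uplift problem for $3\le n\le 7$, and find that the opposite is true.

We first prove a structure theorem for all solutions of the quadratic constraint (Theorem \ref{thm:structure}). Every elgebra is obtained, by successive reductions of Scherk--Schwarz type, from an elgebra in one of five families, called its \emph{core}. We then show (Theorem \ref{thm:main}) that an elgebra has no uplift if and only if its core is
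\begin{itemize}
\item a gauging of Neveu--Schwarz type whose quadratic Lie algebra has no Lagrangian subalgebra, or
\item the five-dimensional gauging with gauge algebra $\mf{su}(3,1)\cong\mf{so}^*(6)$, or
\item a four-dimensional gauging by a real form of $\mf{so}(8,\C)$, other than the electric $\ms{SO}(p,q)$ gaugings.
\end{itemize}
The first case amounts to a mismatch between the levels of at most four copies of $\mf{su}(2)$, and we tabulate it in the absence of the trombone. The first two obstructions disappear after complexification.

As in \cite{HaS}, uplifts are understood locally, and we make no claim about compactness of the internal space.

The proof avoids any listing of orbits. A gauge algebra either lies in a maximal parabolic subalgebra or lies in none. In the first case the linear constraint fixes the shape of the embedding tensor, and one can argue by induction. In the second, an identity for the Killing form leaves only a few known models. Gradings of the embedding tensor have long been used to construct examples \cite{dWST2}; here they are used to exhaust all possibilities.

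\subsection{Outline of the paper}
Sections \ref{sec:elg} and \ref{sec:uplift} describe elgebras and the uplift criterion in terms of weights. Section \ref{sec:red} introduces cores, and Section \ref{sec:ex} presents the five families. The two main theorems are proved in Sections \ref{sec:structure} and \ref{sec:main}. Weight computations, the analysis of semisimple gauge algebras and a proof of the uplift criterion are collected in the Appendix.

\subsection{Notation}
Lie groups are written $\ms G,\ms{SO}(p,q),\dots$ and Lie algebras $\mf g,\mf{so}(p,q),\dots$ The annihilator of a subspace $V$ is $V^\circ$. An element $\nu$ of the Cartan subalgebra defines a grading, in which a weight $\lambda$ has \emph{degree} $(\lambda,\nu)$. We work over $\R$ unless stated otherwise. All arguments also apply over $\C$, where the cases specific to real forms do not arise.

\subsection{Outlook and future prospects}
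Our results reduce the search for compact internal spaces, and for Poisson--Lie U-dual pairs \cite{BHVW}, to five families and their descendants. It would also be interesting to extend the method to $D=3$, where an uplift criterion is known \cite{IR}, and to decide whether the exceptions have some other origin in string theory.

\section{Elgebras}\label{sec:elg}
\subsection{Exceptional data}
Fix $n\in\{2,\dots,7\}$, called the \emph{rank}. We use the description of the exceptional root systems familiar from del Pezzo surfaces \cite{Manin}. Let $\mf h$ have an orthogonal basis $e_1,\dots,e_n,h$ with $(e_i,e_i)=1$ and $(h,h)=-1$, and put $\kappa=\sum e_i-3h$. Then $(\kappa,\kappa)=n-9$, and $\kappa^\perp$ is positive definite.

An integral vector $x$ is a \emph{root} if $(x,x)=2$ and $(x,\kappa)=0$. It is a \emph{line} if $(x,x)=(x,\kappa)=1$. The lines are
\[e_i,\qquad h-e_i-e_j,\qquad 2h-e_{i_1}-\dots-e_{i_5},\qquad 3h-e_1-\dots-e_7-e_i.\]
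Distinct lines satisfy $(\ell,\ell')\in\{0,-1,-2\}$, where $-2$ occurs only for $n=7$ and $\ell+\ell'=-\kappa$. A root and a line have product $0$ or $\pm1$. For $n\ge3$ the Weyl group is transitive on lines, and on pairs of lines with product $-1$.

The roots are those of the split Lie algebra $\mf e=\mf e_{n(n)}\oplus\R$ with Cartan subalgebra $\mf h$. The lines are the weights of its representation $E$, on which $\kappa$ acts as the identity. We write $\ms G$ for the corresponding connected group, $t_\alpha$ for root vectors, $x_\ell$ for a weight basis of $E$, and $\xi_\ell$ for the dual basis. Extend $(\cdot,\cdot)$ to an invariant form on $\mf e$, and define $\pi\colon E^*\otimes E\to\mf e$ by
\[(\pi(\xi\otimes u),A)=\xi(Au).\]
This is the map $\pi$ of \cite{BHVW,HMVW}. We have $\pi(\xi_\ell\otimes x_\ell)=\ell$. If $\ell'\perp\ell$, then $\pi(\xi_\ell\otimes x_{\ell'})$ is the root vector sending $x_\ell$ to $x_{\ell'}$. In all other cases it vanishes.

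\subsection{Embedding tensors}
The \emph{torsion map} $\tau\colon E^*\otimes\mf e\to E^*\otimes\mf e$ is given by
\[\tau(\xi\otimes A)(u)=\xi(u)A-\pi(\xi\otimes Au).\]
Its image $\T$ is the space of solutions of the linear constraint \cite{CSCW}. It is the sum of $E^*$ and of a module which, for $n=3,\dots,7$, is $(\mathbf 6,\mathbf 2)\oplus(\mathbf 3,\mathbf 2)$, $\mathbf{15}\oplus\mathbf{40}$, $\mathbf{144}$, $\mathbf{351}$, $\mathbf{912}$.

\begin{defn}
An \emph{elgebra} is an element $\Theta\in\T$ such that $\Theta(u)\cdot\Theta=0$ for all $u\in E$. Its \emph{bracket} is $[u,v]=\Theta(u)v$, its \emph{gauge algebra} is $\mf g=\Theta(E)\subset\mf e$, and its \emph{trombone} is the covector $\vartheta(u)=(\Theta(u),\kappa)$. It is \emph{unimodular} if $\vartheta=0$.
\end{defn}
The condition is the Leibniz identity, or equivalently $\Theta([u,v])=[\Theta(u),\Theta(v)]$. Thus $\mf g$ is a Lie subalgebra and $\vartheta$ is $\mf g$-invariant. Unimodular elgebras are the gaugings which admit a Lagrangian.

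Since the condition is quadratic, the lowest component of an elgebra in any grading is again an elgebra. If $\mf g$ has non-negative degree, this component is annihilated by the projection of $\mf g$ to degree zero.

\subsection{Weights}
Call an integral vector $\mu$ \emph{long} if $(\mu,\mu)=3$ and $(\mu,\kappa)=-1$. Writing $\mu=m_0h+\sum m_ie_i$ and solving these equations gives the following possibilities for the non-zero $m_i$. Exponents denote multiplicities, and $\bar1=-1$.
\[\begin{array}{c|c|c|c|c|c|c|c|c}
m_0&2&1&0&-1&-2&-3&-4&-5\\\hline
m_i&\bar1^7&\bar1^4&1\,\bar1^2&1^3\,\bar1\ \text{ or }\ 2&1^6\,\bar1\ \text{ or }\ 2\,1^3&2^2\,1^4&2^4\,1^3&2^7
\end{array}\]
Let $L(\mu)$ be the set of lines $\ell$ with $(\mu,\ell)=-1$. The map $\ell\mapsto\mu+\ell$ identifies it with the set of roots $\alpha$ satisfying $(\alpha,\mu)=2$.

\begin{lem}\label{lem:long}
Let $n\ge3$, let $\mu$ be long and let $s$ be a line. Then $(\mu,s)\in\{-1,0,1,2\}$.
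\begin{enumerate}
\item[(a)] If $(\mu,s)=1$, there is a root $\alpha$ with $(\alpha,\mu)=2$ and $(\alpha,s)=1$.
\item[(b)] If $(\mu,s)=2$, the pair $(s,\mu)$ is Weyl conjugate to $(e_1,2e_1-h)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $s=e_1$ and use the table. For (a), choose $\alpha=e_1-e_j$ if some $m_j=-1$. For the types $2\,1^3$ and $2^21^4$, choose $e_1+e_i+e_j-h$ with $(m_i,m_j)=(2,1)$ and $(2,2)$ respectively. For $2^41^3$, choose $\sum_{i\ne j}e_i-2h$ with $j\neq1$ and $m_j=1$.

For (b), let $m_i,m_j,m_k$ be the three largest coefficients among $m_2,\dots,m_n$. As long as $m_0\le-2$, the reflection in $e_i+e_j+e_k-h$ increases $m_0$.
\end{proof}
Every entry of the table contains $\bar1$ or $2$, and $h-e_1-e_2\in L(2e_1-h)$. Hence $L(\mu)$ is never empty.

\begin{lem}\label{lem:weights}
The weights of $\T$ are the long vectors and the negatives of lines.
\begin{enumerate}
\item[(a)] A long weight $\mu$ has multiplicity one. Its weight vector $\Theta_\mu$ is non-zero on $x_\ell$ exactly for $\ell\in L(\mu)$, and for each such $\ell$ it is a non-zero multiple of $\tau(\xi_\ell\otimes t_{\mu+\ell})$. The lines in $L(\mu)$ are pairwise orthogonal.
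\item[(b)] The weight space of $-\ell$ consists of the tensors $\Theta_{\ell,y}=\tau(\xi_\ell\otimes y)$ with $y\in\ell^\perp\subset\mf h$, and
\[\Theta_{\ell,y}(x_\ell)=y,\qquad \Theta_{\ell,y}(x_{\ell'})=-(y,\ell')\,\pi(\xi_\ell\otimes x_{\ell'})\quad(\ell'\ne\ell).\]
Moreover $\tau(\xi_\ell\otimes\ell)=0$. For $\ell'\perp\ell$, the tensor $\tau(\xi_{\ell'}\otimes t_{\ell'-\ell})$ is a non-zero multiple of $\Theta_{\ell,\ell'}$.
\end{enumerate}
\end{lem}
The proof is given in Appendix \ref{ap:weights}.

\section{Uplifts}\label{sec:uplift}
\subsection{Null subspaces}
For a set $S$ of pairwise orthogonal lines put
\[I_S=\on{span}\{\xi_s:s\in S\},\qquad T=\on{span}\{x_s:s\in S\},\qquad \nu_S=-\sum_{s\in S}s.\]
A subspace of $E^*$ conjugate to some $I_S$ will be called \emph{null}. These are the solutions of the section constraint. Up to the Weyl group, $S$ is either $\{e_1,\dots,e_k\}$ or $\{e_1,\dots,e_{n-2},h-e_{n-1}-e_n\}$. We call $S$ a \emph{section} if $|S|\ge n-1$. It is of type M for $k=n$, of type IIA for $k=n-1$, and of type IIB in the last case.

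In the grading by $\nu_S$, the lines in $S$ have degree $-1$, those orthogonal to $S$ have degree $0$, and all others have positive degree. The stabiliser $\mf p_S$ of $I_S$ is the part of $\mf e$ of non-negative degree. Its roots are the differences $s-s'$ of elements of $S$, and the roots $\alpha$ with $(\alpha,s)\le0$ for all $s\in S$. Its Levi factor contains $\mf{gl}(T)$, so every subspace of a null subspace is null. Checking on weight vectors, we find
\begin{equation}\label{eq:section}
\eta(\pi(\xi\otimes u)v)=\eta(u)\,\xi(v)\qquad\text{for }\xi,\eta\in I_S.
\end{equation}

\subsection{Geometric elgebras}
Put $W_S=\tau(I_S\otimes\mf e)$. By Lemma \ref{lem:weights}, this space is spanned by
\begin{equation}\label{eq:W}
\Theta_\mu\ \text{ with }L(\mu)\cap S\ne\emptyset,\qquad \Theta_{s,y}\ \text{ with }s\in S,\qquad \Theta_{\ell,s}\ \text{ with }s\in S,\ \ell\perp s.
\end{equation}
No long weight is orthogonal to a section of type M or IIB. Exactly one is orthogonal to a section of type IIA, namely $2e_n-h$ in the standard form; we call it the \emph{Romans weight}. For a section $S$, let $W_S^+$ be the sum of $W_S$ and the Romans weight space, if there is one.

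\begin{defn}
An element of $\T$ is \emph{geometric} if it is $\ms G$-conjugate to an element of $W_S^+$ for some section $S$.
\end{defn}

\begin{lem}\label{lem:V}
The space $W_S^+$ is invariant under the stabiliser of $I_S$. For $\Theta\in W_S^+$, the subspace $V=I_S^\circ$ satisfies $[V,V]\subset V$ and contains $[u,u]$ for all $u\in E$.
\end{lem}
\begin{proof}
Invariance of $W_S$ is clear. Let $\mu$ be the Romans weight. The root vectors $t_{s-s'}$ kill $\Theta_\mu$. Any other root $\alpha$ of $\mf p_S$ has $(\mu+\alpha,s)=-1$ for some $s\in S$, so $t_\alpha\cdot\Theta_\mu\in W_S$.

For $\Theta=\tau(\xi\otimes A)$ and $\xi,\eta\in I_S$, equation \eqref{eq:section} gives $\eta([u,v])=\xi(u)\eta(Av)-\xi(v)\eta(Au)$. This is skew and vanishes on $V\times V$. The values of $\Theta_\mu$ are root vectors $t_{\mu+\ell}$ with $(\mu+\ell,s)\le0$ for all $s\in S$, and these kill $I_S$.
\end{proof}

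Let $S$ be a section, $\rho\colon E\to T$ the projection along $I_S^\circ$, and $M\subset T$ an open set. For maps $u,v\colon M\to E$ and $F\colon M\to\T$ put
\[[u,v]_F=\partial_{\rho(u)}v-\pi(\hat du)v+F(u)v,\qquad \hat du=\sum_{s\in S}\xi_s\otimes\partial_su.\]
For $F=0$ this is the bracket of the exceptional tangent bundle, written in coordinates, and it satisfies the Leibniz identity \cite{CSCW,BCKT}. A constant $F$ of Romans weight gives the bracket of massive type IIA supergravity \cite{CGI,CdFPSW}.

\begin{defn}
An \emph{uplift} of an elgebra is a map $U\colon M\to\ms G$ such that $[Uu,Uv]_F=U[u,v]$ for all $u,v\in E$. Here $S$ is any section, $M$ is non-empty, and $F$ is zero or a constant of Romans weight.
\end{defn}

\begin{prop}\label{prop:criterion}
An elgebra has an uplift if and only if it is geometric.
\end{prop}
This is a form of the criterion of \cite{Inverso}; for types M and IIB it is the form given in \cite{HaS}. Appendix \ref{ap:criterion} contains a proof covering all three types.

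\section{Parents and cores}\label{sec:red}
Let $\T^S$ be the span of the $\Theta_\mu$ with $\mu\perp S$ and the $\Theta_{\ell,y}$ with $\ell,y\perp S$.

\begin{lem}\label{lem:parabolic}
Let $n\ge3$ and use the grading by $\nu_S$. Suppose that $\Theta\in\T$ has $\Theta(E)\subset\mf p_S$, and that $\vartheta$ vanishes on the part of $E$ of positive degree. Then
\[\Theta=\Theta_-+\Theta'+w,\]
where $\Theta_-$ has negative degree, $\Theta'\in\T^S$, and $w\in W_S$ has positive degree. Moreover:
\begin{enumerate}
\item[(a)] If $|S|\le n-2$, then $\Theta_-=0$.
\item[(b)] If $|S|=n-1$, then $\Theta_-$ is a sum of tensors $\Theta_{\ell,y}$ with $\ell$ of degree $1$, and each $\ell$ determines $y$ up to scale.
\item[(c)] If $S=\{e_1,\dots,e_n\}$, then $\Theta_-$ lies in the $\mf{sl}(T)$-module $S^2T$ generated by $\Theta_{2e_1-h}$, whose weights are $e_i+e_j-h$.
\end{enumerate}
\end{lem}
The proof is given in Appendix \ref{ap:parabolic}.

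Suppose now that $|S|\le n-2$. Then $S^\perp$ carries the exceptional data $(\mf e',E',\T')$ of rank $n-|S|$, where $E'\subset E$ is the part of degree zero. The maps $\pi$ and $\tau$ restrict to their counterparts for $\mf e'$. By Lemma \ref{lem:weights} we have $\T^S=\tau(E'^*\otimes\mf e')$, and restriction to $E'$ is an $\mf e'$-equivariant isomorphism $\T^S\cong\T'$. We use it to identify the two spaces.

\begin{lem}\label{lem:reduction}
Let $|S|\le n-2$, and let $\Theta=\Theta'+w$ be an elgebra with $\Theta'\in\T^S$ and $w\in W_S$. Then $\Theta'$ is an elgebra of rank $n-|S|$. If $\Theta'$ is geometric, so is $\Theta$.
\end{lem}
\begin{proof}
For $u\in E_{\ge0}$ we have $w(u)\in\pi(I_S\otimes E)$. This space consists of $\mf{gl}(T)$, which kills $E'$, and of elements of positive degree. Hence $E_{\ge0}$ is a subalgebra, $E_{>0}$ is an ideal in it, and the bracket on the quotient $E'$ is that of $\Theta'$.

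The group of $\mf e'$ preserves $W_S$. So for the second claim we may assume $\Theta'\in W'^+_{S'}$ for a section $S'\subset S^\perp$. Then $S\cup S'$ is a section and $\Theta\in W^+_{S\cup S'}$.
\end{proof}

\begin{defn}
Suppose that the gauge algebra of $\Theta$ preserves a null subspace containing $\vartheta$, of dimension between $1$ and $n-2$. Conjugate this subspace to $I_S$. The unimodular elgebra $\Theta'$ given by Lemmas \ref{lem:parabolic} and \ref{lem:reduction} is a \emph{parent} of $\Theta$. An elgebra without parents is \emph{primitive}. A \emph{core} of $\Theta$ is a primitive elgebra reached from $\Theta$ by passing to a parent zero or more times.
\end{defn}
\begin{rem}
The quotient $E/I_S^\circ$ is a Lie algebra. Physically, $\Theta$ is a Scherk--Schwarz reduction of the theory $\Theta'$ on the corresponding group, and $w$ collects the structure constants, duality twists and fluxes.
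\end{rem}

\section{Examples of elgebras}\label{sec:ex}
\subsection{Flux gaugings}
We call $\Theta$ a \emph{flux gauging} if $\Theta\in W_S^+$ and $\mf g\subset\mf p_S$ for a section $S$. These are the reductions of ten- or eleven-dimensional supergravity on group manifolds. They are geometric by definition.

\subsection{Orthogonal gaugings}\label{sec:orth}
For $3\le n\le7$ consider
\begin{equation}\label{eq:orth}
\Theta=\sum_{i=1}^nQ_i\,\Theta_{2e_i-h}+t\,\Theta_{2h-e_1-\dots-e_7},\qquad Q_i\ne0,
\end{equation}
where the last term is present only for $n=7$. Take the section $S=\{h-e_1-e_j:2\le j\le n\}$. Each $L(2e_i-h)$ meets $S$, and $2h-e_1-\dots-e_7$ is orthogonal to $S$. So $\Theta\in W_S^+$. These are the familiar reductions on $S^{n-1}$ and on hyperboloids.

For $n=4$ there are also the $\ms{SO}(p,q)$ gaugings with $p+q=5$, given by a non-degenerate quadratic form in $\mathbf{15}$. After diagonalisation their weights are $h-\sum_je_j$ and $\sum_je_j-2e_i-h$, so they lie in $W_{\{e_1,\dots,e_4\}}$.

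We call the elgebras of both kinds \emph{orthogonal gaugings}.

\subsection{Neveu--Schwarz gaugings}\label{sec:NS}
Put $c=h-e_n$, grade by $-c$, and let $\mf p_c$ be the part of $\mf e$ of non-negative degree. Lines have degree $0$, $1$ or $2$. Those of degree zero, which we call \emph{NS lines}, form $n-1$ pairs $\{e_i,c-e_i\}$. They span a space $\mf d\subset E$ with an inner product $\la\cdot,\cdot\ra$ of split signature, and
\[\mf e_0=\mf{so}(\mf d)\oplus\R c\oplus\R\kappa,\]
where $c$ acts trivially on $\mf d$. Choosing one line from each pair gives a section, which we call an \emph{NS section}.

\begin{lem}\label{lem:NS}
Let $n\ge3$. If $\Theta\in\T$ has $\Theta(E)\subset\mf p_c$ and $\vartheta\in\mf d^*$, then $\Theta=\Theta_0+\Theta_+$ with $\Theta_0$ of degree zero and $\Theta_+$ of positive degree. Moreover $\Theta_0\in\tau(\mf d^*\otimes\mf e_0)$, and $\Theta_+\in W_S^+$ for every NS section $S$.
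\end{lem}
The proof is given in Appendix \ref{ap:NS}. The tensor $\Theta_0$ is determined by its values on $\mf d$, which we write as
\[\Theta_0(u)=A(u)+b(u)\,c+a(u)\,\kappa,\qquad A(u)\in\mf{so}(\mf d).\]
For $\xi\in\mf d^*$ and $u,v\in\mf d$ we have $\pi(\xi\otimes u)v=\xi(v)u-\la u,v\ra\xi^\sharp$. It follows that $a$ is the $\kappa$-component of any $\tau$-preimage of $\Theta_0$ in $\mf d^*\otimes\mf e_0$. It also follows that, for $B\in\mf{so}(\mf d)$,
\[\la\tau(\xi\otimes B)(u)v,w\ra=\xi(u)\la Bv,w\ra+\xi(v)\la Bw,u\ra+\xi(w)\la Bu,v\ra.\]
So if $a=0$, the form $f(u,v,w)=\la A(u)v,w\ra$ is totally skew. If $\Theta$ is an elgebra, then $a$ and $b$ come from characters of $\mf p_c$, and hence are $\mf g$-invariant.

An \emph{NS gauging} is an elgebra $\Theta_0+\Theta_+$ with $a=0$. For such an elgebra $\mf d$ is a quadratic Lie algebra, $b$ vanishes on $[\mf d,\mf d]$, and $\vartheta=2b$. The long weights of $\Theta_0$ are
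\begin{equation}\label{eq:triple}
\mu=c-\ell_1-\ell_2-\ell_3,\qquad f(x_{\ell_1},x_{\ell_2},x_{\ell_3})\ne0,
\end{equation}
where the $\ell_i$ are NS lines from three different pairs. For an NS line $s$, the product $(\mu,s)$ is $-1$ if $s$ is one of the $\ell_i$, is $1$ if $c-s$ is one of them, and is $0$ otherwise.

\subsection{Two simple gauge algebras}\label{sec:simple}
The remaining families are the elgebras of rank $6$ with $\mf g\cong\mf{su}(3,1)$, and those of rank $7$ with $\mf g_\C\cong\mf{so}(8,\C)$. Appendix \ref{ap:simple} establishes the following descriptions.

In the first case $E_\C=\wedge^2\C^6\oplus(\C^6\otimes\C^2)$, where $\C^6$ has a $\mf g$-invariant quaternionic structure. Over $\C$, the tensor $\Theta$ is conjugate to \eqref{eq:orth}.

In the second case each of the three $8$-dimensional representations of $\mf g_\C$ defines a subalgebra $\mf{sl}(8,\C)\subset\mf e_\C$ containing $\mf g_\C$, under which $E_\C=\wedge^2\C^8\oplus\wedge^2\C^{8*}$. The equivariant maps $E_\C\to\mf g_\C$ form a plane, which is the $\omega$-family of \cite{DIT}. We call $\Theta$ \emph{electric} if, for a subalgebra $\mf{sl}(8,\R)$ of this kind, it vanishes on one of the two summands. The electric gaugings are the standard $\ms{SO}(p,q)$ gaugings, and they have uplifts \cite{LSCW,HoS}.

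\section{Classification of elgebras}\label{sec:structure}
\begin{thm}\label{thm:structure}
Every core of an elgebra of rank $3\le n\le7$ is conjugate to one of the following:
\begin{enumerate}
\item a flux gauging,
\item an orthogonal gauging,
\item an NS gauging,
\item an elgebra of rank $6$ with $\mf g\cong\mf{su}(3,1)$,
\item an elgebra of rank $7$ with $\mf g_\C\cong\mf{so}(8,\C)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Theta$ be the core, and let $n$ now denote its rank.

\emph{Step 1: rank $2$.} Here $\Theta$ is a parent, hence unimodular. Write $\Theta=\Theta_1+\Theta_2$, where $\Theta_1$ has weights $e_i+e_j-h$ and $\Theta_2$ has weights $-e_i$. Then $\Theta_1\in W_{\{h-e_1-e_2\}}$ and $\Theta_2\in W_{\{e_1,e_2\}}$, and both null subspaces are invariant under all of $\mf e$.

If $\Theta_2\ne0$, we can use $\ms{SL}(2,\R)$ to make it a multiple of $\Theta_{e_1,y}$ with $y=h-3e_2$. Then $y\in\mf g$, as one sees by evaluating $\Theta$ on $x_{e_1}$. The eigenvalues of $y$ on the three weights of $\Theta_1$ are $1,-2,-5$, so $\Theta_1=0$. In either case $\Theta$ is a flux gauging. From now on $n\ge3$.

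\emph{Step 2: the trombone.} Suppose $\vartheta\ne0$. Over $\C$ it is conjugate to $\xi_{\ell_1}+\dots+\xi_{\ell_r}$ with $(\ell_i,\ell_j)=-1$ for $i\ne j$, where $r\le2$ for $n\le5$, $r\le3$ for $n=6$, and $r\le4$ for $n=7$ \cite{LPS,Kr}. Recall that $\mf g$ annihilates $\vartheta$.

If $(n,r)=(6,3)$ or $(7,4)$, the cubic or quartic invariant is non-zero at $\vartheta$. Then the stabiliser of $\vartheta$ is orthogonal to $\kappa$, which forces $\vartheta=0$. If $(n,r)=(7,3)$, the gradient of the quartic at $\vartheta$ spans the null line $I_{\{s\}}$, where $s$ is the line orthogonal to all $\ell_i$. Thus $\mf g_\C\subset\mf p_{\{s\}}$, and Lemmas \ref{lem:parabolic} and \ref{lem:reduction} produce a complex elgebra with $(n,r)=(6,3)$, which we have just excluded. If $r=1$, then $\R\vartheta$ is an invariant null line, and $\Theta$ is not primitive.

So $r=2$. The component of $\vartheta\otimes\vartheta$ outside the Cartan square of $E^*$ is then an extremal weight vector of weight $-\ell_1-\ell_2$. The stabiliser of its span is a real parabolic subalgebra conjugate to $\mf p_c$. We may therefore assume that $\mf g\subset\mf p_c$, with $\vartheta$ a non-isotropic vector in $\mf d^*$, and go to Step 5.

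It remains to treat $\vartheta=0$. Up to conjugacy, the $n$ maximal parabolic subalgebras of $\mf e$ are the $\mf p_S$ with $1\le|S|\le n-3$, the $\mf p_S$ of types M and IIB, and $\mf p_c$. Primitivity excludes those of the first kind. If $\mf g$ lies in no proper parabolic subalgebra, then $\Theta$ is of type (2), (4) or (5) by Appendix \ref{ap:simple}. Three cases are left.

\emph{Step 3: $\mf g\subset\mf p_S$ with $S=\{e_1,\dots,e_n\}$.} Since $\T^S=0$, Lemma \ref{lem:parabolic} gives $\Theta=Q+w$ with $Q\in S^2T$. The kernel of $Q$ in $T^*=I_S$ is an invariant null subspace, so its dimension is $n$, $n-1$ or $0$. If $Q=0$, we have a flux gauging.

If $Q$ has rank one, we may take it proportional to $\Theta_{2e_n-h}$. Then $\mf g\subset\mf p_{S_0}$ for $S_0=\{e_1,\dots,e_{n-1}\}$, and we apply Lemma \ref{lem:parabolic} to $S_0$. The possible weights of $\Theta_-$ are $e_i+e_n-h$ with $i<n$, and these do not occur in $\Theta$. The space $\T^{S_0}$ is spanned by $\Theta_{2e_n-h}$ and $\Theta_{e_n,h}$, and the latter has a non-zero trombone. So $\Theta\in W_{S_0}^+$ is a flux gauging.

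Finally, let $Q=\sum Q_i\Theta_{2e_i-h}$ be non-degenerate. The elements $Q(x_{h-e_i-e_j})\in\mf{sl}(T)$ are linearly independent and annihilate $Q$, so they span $\mf{so}(Q)$. The projection of $\mf g$ to degree zero contains them and annihilates $Q$. Its derived algebra is therefore $\mf{so}(Q)$. By the theorem of Levi and Malcev, after conjugating by the unipotent radical we have $\mf{so}(Q)\subset\mf g$.

Hence $w$ is $\mf{so}(Q)$-invariant. By the table of long weights and Lemma \ref{lem:weights}, the part of $\T$ of positive degree is
\[(\wedge^2T^*\otimes T)\oplus T^*\oplus\wedge^4T^*\oplus\wedge^7T^*.\]
It has no invariants for $n=5,6$, and a single one up to scale for $n=3,4,7$.
\begin{itemize}
\item For $n=3$ the invariant is $t_\alpha\cdot Q$ with $\alpha=h-e_1-e_2-e_3$. We remove it by conjugating with $\exp\R t_\alpha$.
\item For $n=4$ it is $\Theta_{h-e_1-\dots-e_4}$. If it occurred in $w$, evaluation on $x_{e_1}$ would give $t_\alpha\in\mf g$ for $\alpha=h-e_2-e_3-e_4$. But $t_\alpha\cdot Q\ne0$, since $(\alpha,2e_2-h)=-1$.
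\item For $n=7$ it is the last term of \eqref{eq:orth}.
\end{itemize}
Thus $\Theta$ is an orthogonal gauging.

\emph{Step 4: $\mf g\subset\mf p_S$ with $S$ of type IIB.} Again $\T^S=0$, so $\Theta=\psi+w$ with $\psi=\Theta_-$. The lines of degree $1$ are the weights of $T^*\otimes\R^2$, so Lemma \ref{lem:parabolic}(b) allows us to regard $\psi$ as an element of $T\otimes\R^2$. If $\psi=0$, we have a flux gauging. Otherwise the kernel of $\psi$ in $I_S$ is invariant and has dimension at most $n-2$, so it vanishes. This forces $n=3$ and $\on{rank}\psi=2$.

With $S=\{e_1,h-e_2-e_3\}$, we can then write $\psi=\Theta_{\ell_1,y_1}+\Theta_{\ell_2,y_2}$, where $\ell_1=e_2$, $\ell_2=h-e_1-e_2$ and $y_1,y_2\ne0$. The vector $y_1$ is orthogonal to $\ell_1$ and $\kappa$, and also to $e_1$ because $\psi(x_{e_1})\in\mf p_S$. So it is a multiple of $h-3e_3$. Now $\psi(x_{\ell_1})=y_1$ and $(y_1,\ell_2)\ne0$, so $\psi(x_{\ell_1})\cdot\psi\ne0$. This contradicts the fact that $\psi$ is an elgebra.

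\emph{Step 5: $\mf g\subset\mf p_c$, and $\vartheta\in\mf d^*$ is zero or non-isotropic.} We use Lemma \ref{lem:NS}. The element $\Theta(u)$ acts on $\mf d^*$ conformally, with weight $-a(u)$. If $a\ne0$, every invariant vector in $\mf d^*$ is therefore isotropic. Then $\vartheta=0$ and $\R a$ is an invariant null line, contrary to primitivity. So $a=0$, and $\Theta$ is an NS gauging.
\end{proof}

\section{Classification of geometric elgebras}\label{sec:main}
\begin{thm}\label{thm:main}
Let $\Theta$ be an elgebra of rank $3\le n\le7$, and choose any core of $\Theta$. Then $\Theta$ has no uplift if and only if the core is
\begin{enumerate}
\item[(i)] an NS gauging whose quadratic Lie algebra has no Lagrangian subalgebra, or
\item[(ii)] an elgebra of rank $6$ with gauge algebra $\mf{su}(3,1)$, or
\item[(iii)] a non-electric elgebra of rank $7$ with $\mf g_\C\cong\mf{so}(8,\C)$.
\end{enumerate}
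\end{thm}
By Proposition \ref{prop:criterion}, we have to decide whether $\Theta$ is geometric. In Subsection \ref{sec:existence} we show that an NS gauging with a Lagrangian subalgebra is geometric. Together with Theorem \ref{thm:structure} and Section \ref{sec:ex}, this shows that every core not listed above is geometric, and then so is $\Theta$ by Lemma \ref{lem:reduction}. The converse is proved in Subsection \ref{sec:obstructions}.

\subsection{Uplifts of NS gaugings}\label{sec:existence}
Consider an NS gauging with data $(\mf d,b)$. Let $\mf q\subset\mf d$ be a subalgebra containing $\mf n=\mf q^\perp$. Then $\mf n$ is an ideal of $\mf q$, and $\mf q/\mf n$ is a quadratic Lie algebra of split signature. Define
\[b_{\mf q}(u)=b(u)+\tfrac12\on{tr}_{\mf n}\on{ad}_u,\qquad u\in\mf q,\]
and call $\mf q$ \emph{admissible} if $b_{\mf q}$ vanishes on $\mf n$.

\begin{lem}\label{lem:admissible}
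Let $\mf q$ be admissible, and conjugate it so that $\mf q^\circ=I_S\subset\mf d^*$. If $\mf q$ is Lagrangian, then $\Theta\in W_S^+$. Otherwise $\Theta_0\in\T^S+W_S$, and its part in $\T^S$ is an NS gauging with data $(\mf q/\mf n,b_{\mf q})$.
\end{lem}
\begin{proof}
A weight \eqref{eq:triple} is orthogonal to $S$ or belongs to $W_S$, unless its triple avoids $S$ and contains some $c-s$ with $s\in S$. The corresponding components of $f$ vanish, because $\la\mf n,[\mf q,\mf q]\ra=0$.

The remaining components are $\Theta_{\ell,y}$, where $\ell$ is an NS line and $y$ is the $\mf h$-component of $\Theta_0(x_\ell)$. For $\ell\in S$ they lie in $W_S$, so let $x_\ell\in\mf q$. The Cartan subalgebra of $\mf{so}(\mf d)$ is spanned by the vectors $\ell'-c/2$ for NS lines $\ell'$. Hence
\[y=\sum_{s\in S}y_s(s-c/2)+y'+b(x_\ell)c,\]
where $y'$ is the diagonal part of the action of $x_\ell$ on $\mf q/\mf n$. Since $\sum y_s=\on{tr}_{\mf d/\mf q}\on{ad}_{x_\ell}=-\on{tr}_{\mf n}\on{ad}_{x_\ell}$, we obtain
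\[y=\sum_{s\in S}y_s\,s+y'+b_{\mf q}(x_\ell)c.\]
If $\ell\perp S$, the first term contributes to $W_S$ and the other two to $\T^S$. If $\ell=c-s_0$ with $s_0\in S$, the last two terms vanish, and $y\perp\ell$ gives $y_{s_0}=0$. Then $\Theta_{\ell,y}\in W_S$ by \eqref{eq:W}. We conclude with Lemmas \ref{lem:reduction} and \ref{lem:NS}.
\end{proof}

\begin{lem}\label{lem:abelian}
If $\mf d$ is abelian, then $\la b,b\ra=0$.
\end{lem}
\begin{proof}
Put $\ell=c-e_1$. After a rotation of $\mf d$ we have $\Theta_0=b_1\Theta_{e_1,c}+b_2\Theta_{\ell,c}$. For $u=x_\ell$ and $v=x_{e_n}$ we find $\Theta_0(u)=b_2c$ and $\Theta_0(v)=b_1t$, where $t=\pi(\xi_{e_1}\otimes x_{e_n})\ne0$. Since $\ell+e_n-e_1$ is not a line, $\Theta_0(v)u=0$. The Leibniz identity gives $0=[\Theta_0(v),\Theta_0(u)]=b_1b_2t$.
\end{proof}

The preimage in $\mf q$ of an admissible subalgebra of $\mf q/\mf n$ is admissible, because traces add. Also, a Lagrangian subalgebra $\mf l\subset\mf d$ gives a Lagrangian subalgebra $((\mf l\cap\mf q)+\mf n)/\mf n$ of $\mf q/\mf n$. We now simplify $\mf d$ in two stages, using parabolic subalgebras as in the theory of Lagrangian subalgebras \cite{EL}.

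If $\mf d$ is not reductive, choose a minimal ideal $\mf n\subset[\mf d,\on{rad}\mf d]$. It is abelian. It is also isotropic, for otherwise it would split off as a central summand. We have $b(\mf n)=0$ and $[\mf n^\perp,\mf n]=0$, so $\mf n^\perp$ is admissible. Repeating this, we arrive at a reductive algebra $\mf s\oplus\mf z$, with $\mf s$ semisimple and $\mf z$ central.

Next, a minimal parabolic subalgebra of $\mf s\oplus\mf z$ is admissible, since its orthogonal complement is its nilradical. The quotient is $\mf k\oplus\mf a$, with $\mf k$ compact semisimple and $\mf a$ abelian.

\begin{prop}\label{prop:NS}
The following are equivalent, and imply that the NS gauging is geometric:
\begin{enumerate}
\item[(a)] $\mf d$ has a Lagrangian subalgebra,
\item[(b)] the simple ideals of $\mf k$ can be grouped into isomorphic pairs carrying opposite inner products,
\item[(c)] $\mf d$ has an admissible Lagrangian subalgebra.
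\end{enumerate}
\end{prop}
\begin{proof}
Assume (a), and let $\mf l$ be the induced Lagrangian subalgebra of $\mf k\oplus\mf a$. It is reductive. Each simple ideal of $\mf k$ is definite, so it meets $\mf l=\mf l^\perp$ trivially, and therefore $\mf l$ projects onto it. It follows that the centre of $\mf l$ lies in $\mf a$. As $[\mf l,\mf l]\subset\mf k$, counting dimensions shows that $[\mf l,\mf l]$ is Lagrangian in $\mf k$. It is thus the graph of an anti-isometric isomorphism between the positive and the negative ideal of $\mf k$. This gives (b).

Assume (b), and let $\Delta\subset\mf k$ be the diagonal Lagrangian subalgebra. Then $\Delta\oplus\mf a$ is admissible, because $\Delta$ is semisimple, and its quotient is $\mf a$. By Lemmas \ref{lem:admissible} and \ref{lem:abelian}, the induced covector on $\mf a$ is isotropic. It therefore vanishes on some Lagrangian subspace of $\mf a$, whose preimage gives (c).

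Clearly (c) implies (a), and it implies geometricity by Lemma \ref{lem:admissible}.
\end{proof}

\subsection{The obstructions}\label{sec:obstructions}
Suppose that $\Theta$ is geometric. We must rule out the cores (i), (ii) and (iii).

Let $S$ be the union of the sets used in passing to the core $\Theta^{\rm c}$, so that $\Theta^{\rm c}\in\T^S$. Combine the gradings of the successive steps with rapidly decreasing coefficients, and perturb slightly within the span of $S$. This gives a grading $\nu$ in which $\Theta-\Theta^{\rm c}$ has positive degree, and whose roots of degree zero are exactly those orthogonal to $S$. In case (i) we also add a small generic multiple of $-c$ with positive coefficient, and replace $\Theta^{\rm c}$ by $\Theta^{\rm c}_0$.

Let $\ms P$ be the parabolic subgroup defined by $\nu$. By Lemma \ref{lem:V} and the Bruhat decomposition, there are $p\in\ms P$ and a section $R$ with $p\cdot\Theta\in W_R^+$. The space $W_R^+$ is graded, so it contains the degree zero part of $p\cdot\Theta$. This part is the image of $\Theta^{\rm c}$ under the Levi factor of $p$, and is an isomorphic elgebra in $\T^S$. We may thus assume
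\[\Theta^{\rm c}\in W_R^+.\]

\emph{Case (i).} Every weight \eqref{eq:triple} of $\Theta^{\rm c}$ has product $-1$ with an element of $R$, or is the Romans weight of $R$. We claim that some NS section $N$ meets all the corresponding triples.

Suppose first that $R$ contains a line $r$ with $(r,c)=-1$. The NS lines orthogonal to $r$ form an NS section $N$. A triple disjoint from $N$ would have $(\mu,r)=2$. By Lemma \ref{lem:long}(b) we could then take $(r,\mu)=(e_1,2e_1-h)$, so that $(\mu,r')\ge0$ for all lines $r'\perp r$. This is a contradiction.

Otherwise, each $r\in R$ is an NS line or has $(r,c)=-2$. In the latter case at most one NS line is orthogonal to $r$, so $(\mu,r)\ge0$. Hence every triple contains an NS line of $R$, except possibly the triple of the Romans weight. That triple avoids all pairs which meet $R$. We take for $N$ an NS section containing the NS lines of $R$ and one line of this triple.

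Now consider the span of the $x_\ell$, where $\ell$ runs over the NS lines of the core which are not in $N$. It is a Lagrangian subspace on which $f$ vanishes, and hence a Lagrangian subalgebra. This excludes (i).

\emph{Case (ii).} Here $n=6$, or $n=7$ and $S=\{e_7\}$. If $\Theta^{\rm c}(z)=0$, then $[u,z]=[u,z]+[z,u]$ is annihilated by $I_R$, by Lemma \ref{lem:V}. So $I_R$ annihilates every non-trivial irreducible $\mf{su}(3,1)$-submodule of $\ker\Theta^{\rm c}$.

In $E'$, this kernel is $\C^6\otimes\C^2$. So the part of $I_R$ in $E'^*$ lies in $\wedge^2\C^6$, and it consists of real decomposable $2$-forms. Each of these defines a quaternionic plane in $\C^6$. The planes of two independent such forms with decomposable sum would meet in a complex line invariant under the quaternionic structure, which is impossible. So this part of $I_R$ has dimension at most $1$. This settles $n=6$.

For $n=7$, the parts of $E$ of degrees $-1,0,1,2$ have dimensions $1,27,27,1$. The weights $2e_i-h$ of \eqref{eq:orth} show that, in degree $1$, the tensor $\Theta^{\rm c}$ is supported on the twelve lines $h-e_i-e_7$ and $3h-\sum_je_j-e_i$ with $i\le6$. These are the weights of $\C^6\otimes\C^2$, so $\Theta^{\rm c}$ kills the summand $\wedge^2\C^6$. The part of $I_R$ dual to $E_1$ therefore lies in $\C^6\otimes\C^2$, and it consists of real decomposable tensors. A non-zero one would again give an invariant complex line in $\C^6$. Hence $\dim I_R\le1+1+0+1<6$, a contradiction.

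\emph{Case (iii).} Here $\Theta=\Theta^{\rm c}$. For the groups $\ms{SO}(p,q)$ the conclusion is due to \cite{LSCW2,Inverso}; the following version of the argument covers all real forms. As in case (ii), $V=I_R^\circ$ contains $\ker\Theta$. So $\mf v=\Theta(V)_\C$ is a subalgebra of $\mf{so}(8,\C)$ of codimension $6$ or $7$.

Up to triality, the only maximal subalgebras of codimension at most $7$ are the stabilisers of lines in $\C^8$. Thus $\mf v$ is $\mf{so}(7,\C)$, or it contains $\mf{so}(6,\C)\ltimes\C^6$. In both cases it preserves exactly one line $\C x$, in exactly one of the three $8$-dimensional representations. This line is stable under complex conjugation, so the representation is real.

Use the subalgebra $\mf{sl}(8,\C)$ defined by this representation, and identify $\C^8$ with its dual. The annihilator of $\ker\Theta$ consists of the pairs $(z_1\omega,z_2\omega)$ with $\omega\in\wedge^2\C^8$, for a fixed $(z_1,z_2)\ne0$. The complexification of $I_R$ contains such a pair with $\omega=x\wedge y$, where $y\perp x$ is not isotropic. Vectors in a null subspace are annihilated by the quadratic map $E^*\to\mf e_7$, whose $\mf{sl}(8)$-component here is the traceless part of the matrix $z_1z_2\omega^2$. Since $\omega^2$ has rank $1$ or $2$, we get $z_1z_2=0$.

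So $\ker\Theta$ is one of the two summands of $E_\C$. Our $\mf{sl}(8,\C)$ is defined over $\R$ and its real form contains $\mf g=\mf{so}(p,q)$, so this form is $\mf{sl}(8,\R)$ or $\mf{su}(p,q)$. It is not $\mf{su}(p,q)$, because $\ker\Theta$ is a real submodule. Hence $\Theta$ is electric. This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{The exceptions of NS type}
Complexify the reductive algebra $\mf s\oplus\mf z$ of Subsection \ref{sec:existence}, and apply Lemmas \ref{lem:admissible} and \ref{lem:abelian} to a Borel subalgebra. We find that $b+\delta$ is isotropic, where $\delta$ is the Weyl vector of $\mf s_\C$. Let the inner product on the simple ideal $\mf s_i\subset\mf s_\C$ be $\lambda_i$ times the Killing form. The formula of Freudenthal and de Vries then gives
\begin{equation}\label{eq:strange}
\la b,b\ra+\sum_i\frac{\dim\mf s_i}{24\lambda_i}=0.
\end{equation}

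\begin{prop}\label{prop:table}
For a unimodular NS gauging without a Lagrangian subalgebra, $\mf s$ appears in the following table. The signature of $\mf s$ is given up to an overall sign.
\[\begin{array}{c|c|c}
\mf s&\text{signature}&\text{rank}\\\hline
\mf{su}(2)\oplus\mf{sl}(2,\R)&(5,1)&6,\ 7\\
\mf{su}(2)^2\oplus\mf{sl}(2,\R)&(5,4)&6,\ 7\\
\mf{su}(2)^3,\quad\mf{su}(2)\oplus\mf{sl}(2,\R)^2,\quad\mf{su}(2)\oplus\mf{sl}(2,\C)&(6,3)&7\\
\mf{su}(2)^4,\quad\mf{su}(2)^2\oplus\mf{sl}(2,\R)^2,\quad\mf{su}(2)^2\oplus\mf{sl}(2,\C)&(6,6)&7
\end{array}\]
\end{prop}
\begin{proof}
Both entries of the signature are at most $n-1\le6$. By \eqref{eq:strange} with $b=0$, the algebra $\mf s_\C$ is not simple. The possible simple ideals of $\mf s$ are therefore $\mf{su}(2)$, $\mf{sl}(2,\R)$, $\mf{sl}(2,\C)$, $\mf{sl}(3,\R)$ and $\mf{su}(2,1)$. Only $\mf{su}(2)$ contributes to $\mf k$, so it must occur.

The algebra $\mf{su}(2)\oplus\mf{su}(2,1)$ violates the bound on the signature. The algebra $\mf{su}(2)\oplus\mf{sl}(3,\R)$ respects it only if the two $\lambda_i$ have the same sign, which violates \eqref{eq:strange}.

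For $\lambda<0$ the signatures of $\mf{su}(2)$ and $\mf{sl}(2,\R)$ are $(3,0)$ and $(1,2)$, and they are reversed for $\lambda>0$. The signature of $\mf{sl}(2,\C)$ is always $(3,3)$. The combinations compatible with the bound and with \eqref{eq:strange} are those in the table and $\mf{su}(2)^2$. For the latter, \eqref{eq:strange} implies condition (b) of Proposition \ref{prop:NS}.
\end{proof}
Conversely, for $b=0$ equation \eqref{eq:strange} is the condition $f_{ABC}f^{ABC}=0$, under which a quadratic Lie algebra defines a maximal gauging \cite{DGR}. So all entries of the table occur. They have no uplift unless the copies of $\mf{su}(2)$ pair off with opposite levels, which is possible only in the last row.

\begin{cor}
An elgebra of rank $3\le n\le7$ has an uplift in each of the following cases:
\begin{enumerate}
\item[(a)] $n\le4$;
\item[(b)] $n=5$ and the elgebra is unimodular;
\item[(c)] its gauge algebra contains no $\mf{su}(2)$, for instance because it is solvable.
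\end{enumerate}
Over $\C$, every elgebra with $\mf g\not\cong\mf{so}(8,\C)$ is geometric.
\end{cor}
\begin{proof}
For (a), an NS core with $\mf k\ne0$ has $\mf s\oplus\mf z$ of signature $(3,3)$. So $\mf s\oplus\mf z$ is $\mf{su}(2)^2$ or $\mf{su}(2)\oplus\R^3$. In the first case \eqref{eq:strange} pairs the levels. In the second, $\la b,b\ra$ is zero or has the sign of $\lambda$, so \eqref{eq:strange} fails.

Part (b) follows from Proposition \ref{prop:table}. For (c), the gauge algebra of a core is a subquotient of $\mf g$, and in each of (i)--(iii) it contains $\mf{su}(2)$. Over $\C$ we always have $\mf k=0$, and case (ii) does not arise.
\end{proof}

\appendix
\section{Weights, parabolic subalgebras and frames}
\subsection{Proof of Lemma \ref{lem:weights}}\label{ap:weights}
The weights of $E^*\otimes\mf e$ are the vectors $-\ell$ and $\alpha-\ell$. The latter has norm $3-2(\alpha,\ell)$, which is $1$, $3$ or $5$.

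If the norm is $5$, then $\alpha-\ell+\ell'$ is a root or zero only for $\ell'=\ell$. Moreover $\pi(\xi_\ell\otimes t_\alpha x_\ell)=t_\alpha$, since both are root vectors sending $x_\ell$ to $t_\alpha x_\ell$. Hence $\tau(\xi_\ell\otimes t_\alpha)=0$.

Let $\mu$ be long. For $\ell\in L(\mu)$ and $\alpha=\mu+\ell$ we have $(\alpha,\ell)=0$, so $\tau(\xi_\ell\otimes t_\alpha)(x_\ell)=t_\alpha\ne0$. Let $\ell'\in L(\mu)$ be a second line, and put $\alpha'=\mu+\ell'$. Then $(\alpha',\ell)=(\ell,\ell')-1\ge-1$, so $\ell\perp\ell'$ and $(\alpha',\ell)=-1$. Thus $\tau(\xi_\ell\otimes t_{\alpha'})=0$. Applying $t_{\ell-\ell'}$ to this equation gives a linear relation, with non-zero coefficients, between $\tau(\xi_{\ell'}\otimes t_{\alpha'})$ and $\tau(\xi_\ell\otimes t_\alpha)$. This proves (a).

The formulas in (b), and $\tau(\xi_\ell\otimes\ell)=0$, follow from the definition of $\tau$. The weight space of $-\ell$ in $E^*\otimes\mf e$ is spanned by $\xi_\ell\otimes\mf h$ and the $\xi_{\ell'}\otimes t_{\ell'-\ell}$ with $\ell'\perp\ell$. Applying $t_{\ell'-\ell}$ to $\tau(\xi_{\ell'}\otimes\ell')=0$ gives the last assertion.\qed

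\subsection{Proof of Lemma \ref{lem:parabolic}}\label{ap:parabolic}
The hypotheses define a $\mf p_S$-submodule of $\T$, so we may assume that $\Theta$ is a weight vector.

\emph{Long weights.} Let $\Theta=\Theta_\mu$. Then every root $\alpha$ with $(\alpha,\mu)=2$ belongs to $\mf p_S$. If some $s\in S$ lies in $L(\mu)$, then $\Theta\in W_S$, and $\mu=(\mu+s)-s$ has positive degree. If $\mu\perp S$, then $\Theta\in\T^S$.

In the remaining case $(\mu,s')\ge0$ for all $s'\in S$, and $(\mu,s)\ge1$ for some $s\in S$. Any root with $(\alpha,\mu)=2$ and $(\alpha,s)=1$ must have the form $s-s'$ with $s'\in S$, and then $(\mu,s)=2+(\mu,s')\ge2$. By Lemma \ref{lem:long}(a), $(\mu,s)\ne1$. By Lemma \ref{lem:long}(b) we may take $s=e_1$ and $\mu=2e_1-h$. The roots $e_1-e_j$ now force $S=\{e_1,\dots,e_n\}$.

\emph{Other weights.} Let $\Theta=\Theta_{\ell,y}$ with $y\ne0$. If $\ell\in S$, then $\Theta\in W_S$ has degree $1$. In general, Lemma \ref{lem:weights}(b) shows that
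\begin{equation}\label{eq:lower}
y\perp\ell'\quad\text{for every line }\ell'\perp\ell\text{ of smaller degree than }\ell.
\end{equation}
If $\ell\perp S$, this gives $y\perp S$, so $\Theta\in\T^S$. Assume from now on that $\ell$ has degree $d>0$. The hypothesis on $\vartheta$ gives $y\perp\kappa$.

Suppose that no $s\in S$ has $(\ell,s)=-1$. Then $n=7$ and $S=\{-\kappa-\ell\}$, so $d=2$. The lines orthogonal to $\ell$ have degree $1$ and span $\ell^\perp$. This gives $y=0$, a contradiction.

So we may take $s=e_1\in S$ and $\ell=c-e_1$, where $c=h-e_n$. For $2\le j\le n-1$, the lines $e_j$ and $c-e_j$ are orthogonal to $\ell$, and their degrees add up to $d-1$. By \eqref{eq:lower}, $y$ is orthogonal to each of them unless the other lies in $S$. Hence $y$ is orthogonal to $\kappa$, to $\ell$, and to one line from each of these $n-2$ pairs. These $n$ vectors are independent, so they determine $y$ up to scale.

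If one of the pairs were disjoint from $S$, then $y$ would also be orthogonal to $c$. It would then be orthogonal to $c^\perp+\R\kappa=\mf h$, which is impossible. So $S$ contains an NS section. In particular $|S|\ge n-1$, which proves (a). If $|S|=n-1$, then $d=1$, which proves (b).

If $|S|=n$, the additional line of $S$ has product $-1$ with $c$, since it cannot have product $-2$ with two different lines. So $d=2$. In the standard coordinates for $S$, the lines of degree $2$ are $h-e_i-e_j$. The tensors of negative degree satisfying the hypotheses therefore have weights $e_i+e_j-h$, each with multiplicity at most one. They include $\Theta_{2e_1-h}$, which generates $S^2T$. This proves (c).\qed

\subsection{Proof of Lemma \ref{lem:NS}}\label{ap:NS}
The hypotheses define a $\mf p_c$-submodule $\mc U\subset\T$. We first show that it has no part of degree $-1$.

Let $\mu$ be long with $(\mu,c)=1$. If $L(\mu)$ contained no NS line, we would have $m_i\in\{0,1\}$ for $i<n$, and $m_0=-1-m_n$. The equation $(\mu,\kappa)=-1$ would give $\sum_{i<n}m_i=2+2m_n$, and hence $(\mu,\mu)=1$, which is false. So $\Theta_\mu$ takes a value of degree $-1$, and $\Theta_\mu\notin\mc U$.

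Let $\Theta_{\ell,y}\in\mc U$ with $(\ell,c)=-1$. The NS lines orthogonal to $\ell$ form, together with $\ell$, a section of type M. As in \eqref{eq:lower}, $y$ is orthogonal to this section, and it is also orthogonal to $\kappa$. So $y=0$.

If $\mc U$ had a non-zero part of negative degree, the highest such part would now be killed by $\mf e_1$, which generates $\mf e_{>0}$. It would generate an $\mf e$-submodule of $\T$ whose weights all have degree at most $-2$. But the average of any Weyl orbit of weights of $\T$ is $\kappa/(9-n)$, whose degree is $-2/(9-n)\ge-1$. This contradiction gives $\Theta=\Theta_0+\Theta_+$.

A long weight $\mu\perp c$ cannot be orthogonal to all NS lines, since it would then be a multiple of $c$. As $(\mu,\ell)=-(\mu,c-\ell)$, it has product $-1$ with one of them. Hence $\Theta_0\in\tau(\mf d^*\otimes\mf e_0)$.

Finally, a weight $\mu$ of positive degree is long, and for every NS line $s$ it satisfies $(\mu,s)=(\mu,c)-(\mu,c-s)\le0$. So for any NS section $S$, either $L(\mu)$ meets $S$ or $\mu\perp S$.\qed

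\subsection{Gauge algebras outside parabolic subalgebras}\label{ap:simple}
\begin{lem}\label{lem:killing}
For a unimodular elgebra of rank $n=5,6,7$, the Killing form of $\mf g$ is the restriction of $\lambda\,(\cdot,\cdot)$, where $\lambda=3,4,6$ respectively.
\end{lem}
\begin{proof}
Let $t_a,t^a$ be dual bases of $\mf e$, and put $(C\Theta)(u)=\sum_a[t^a,\Theta(t_au)]$. The operator $C$ is equivariant, so it acts as a scalar on $\mathbf{144}$, $\mathbf{351}$ or $\mathbf{912}$. We evaluate $(C\Theta_\mu)(x_\ell)$ for $\ell\in L(\mu)$, normalising $(t_\beta,t_{-\beta})=1$.

The Cartan subalgebra contributes nothing, since $(\ell,\mu+\ell)=0$. A root $\beta$ contributes only if $\ell+\beta\in L(\mu)$. In that case $\beta\perp\mu$, so $t_{-\beta}\cdot\Theta_\mu=0$, and
\[[t_{-\beta},\Theta_\mu(t_\beta x_\ell)]=\Theta_\mu(t_{-\beta}t_\beta x_\ell)=\Theta_\mu(x_\ell).\]
The scalar is thus $|L(\mu)|-1$, which equals $\lambda$, as one checks for $\mu=2e_1-h$.

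For $X=\Theta(u)$ and $Y\in\mf g$ we obtain
\[\lambda(X,Y)=\sum_a(t^a,[\Theta(t_au),Y])=\on{tr}_{\mf e}\big(t\mapsto[\Theta(tu),Y]\big).\]
This map takes values in $\mf g$, and on $\mf g$ it equals $\on{ad}_Y\on{ad}_X$.
\end{proof}

Let $\Theta$ be unimodular with $n\ge3$, and suppose that $\mf g$ lies in no proper parabolic subalgebra. By the theorem of Borel and Tits \cite{BT}, an algebraic subgroup with non-trivial unipotent radical lies in a proper parabolic subgroup. So $\mf g$ is reductive in $\mf e$. No non-zero element of $\mf e_{n(n)}$ which is diagonalisable over $\R$ commutes with $\mf g$, since it would define a parabolic subalgebra containing $\mf g$. The centre of $\mf g$ therefore consists of elliptic elements. Note also that $\mf g$, being a quotient of $E$, occurs in $E$ as a $\mf g$-module.

For $n=3$ we have $E=\R^3\otimes\R^2$, and $\mf g$ acts irreducibly on both factors. Its projection to $\mf{sl}(3,\R)$ is semisimple, and its projection to $\mf{sl}(2,\R)$ is $\mf{so}(2)$ or everything. If $\mf g\cap\mf{sl}(2,\R)\ne0$, this intersection contains an element acting invertibly on $E$, but not on $\mf g$. Otherwise $\mf g$ is a diagonal $\mf{sl}(2,\R)$, and $E=\mathbf 4\oplus\mathbf 2$ does not contain its adjoint representation. So this case does not occur.

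For $n=4$, the algebra $\mf g$ acts irreducibly on $\R^5$ and has dimension at most $10$. So $\mf g_\C$ is $\mf{so}(5,\C)$ or the principal $\mf{sl}(2,\C)$. Neither has invariants in $\mathbf{40}\subset\mathbf 5\otimes\mathbf{10}$. Thus $\Theta\in\mathbf{15}$ is the invariant quadratic form, and we have an orthogonal gauging.

For $n\ge5$, the form $(\cdot,\cdot)$ is negative definite on the centre of $\mf g$, so Lemma \ref{lem:killing} shows that $\mf g$ is semisimple. Consider a simple ideal of $\mf g_\C$, with dual Coxeter number $h^\vee$ and Dynkin index $j$ in $\mf e_\C$. The lemma gives
\[2h^\vee=\lambda j.\]
We have $j\ge2$. Otherwise the coroot of a long root of the ideal would be a coroot of $\mf e_\C$, which has eigenvalues $0,\pm1$ on $E$, whereas it has the eigenvalue $2$ on $\mf g_\C$. Below, the index of a representation is normalised to be $2h^\vee$ for the adjoint.

For $n=5$ we have $\dim\mf g\le16$, so the ideal is of type $A_2$ or $B_2$, with $j=2$. The self-dual representation $\C^{10}$ has index $4$. This is impossible for $A_2$, and for $B_2$ it forces $\C^{10}=\mathbf 5\oplus\mathbf 5$. Then $\mf g$ is simple, and $\R^{5,5}$ is the tensor product of $\R^5$ with an indefinite plane. So $\mf g$ preserves an isotropic subspace, and this case does not occur.

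For $n=6$ we have $\dim\mf g\le27$, so the ideal is of type $A_3$, $G_2$ or $C_3$, with $j=2$. The representation $E$ has index $12$. The complement of the adjoint in $E$ therefore has index $4$ and dimension $12$, $13$ or $6$ respectively. This is possible only for $A_3$, with complement $\mathbf 6\oplus\mathbf 6$, and then $\mf g_\C\cong\mf{so}(6,\C)$.

Up to conjugacy, $\mf{so}(6,\C)\subset\mf{sl}(6,\C)$ is the only subalgebra of $\mf e_6$ of type $A_3$ and index $2$ \cite{Dynkin,LSe}. Its centraliser is the $\mf{sl}(2,\C)$ acting on the multiplicity space of $\mathbf 6$. If $\mathbf 6$ were a real representation of $\mf g$, the real centraliser would be $\mf{sl}(2,\R)$, which is excluded. So $\mathbf 6$ is quaternionic and $\mf g\cong\mf{su}(3,1)$. The equivariant map $E_\C\to\mf g_\C$ is unique up to scale, so it is \eqref{eq:orth}.

For $n=7$ the representation $E$ is symplectic, so each adjoint representation occurs in it with even multiplicity. Hence $\dim\mf g\le28$. Together with $h^\vee=3j\ge6$, this gives $\mf g_\C\cong\mf{so}(8,\C)$ and $j=2$. Up to conjugacy there is only one such subalgebra \cite{Dynkin,LSe}. Under it $\mf e_7=\mathbf{28}\oplus\mathbf{35}_v\oplus\mathbf{35}_s\oplus\mathbf{35}_c$, and each $\mathbf{28}\oplus\mathbf{35}$ is a subalgebra $\mf{sl}(8,\C)$.

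Once $\mf g$ is known to be one of the last two algebras, the description of its embedding uses only Lemma \ref{lem:killing}. This justifies the statements of Subsection \ref{sec:simple}.

\subsection{Proof of Proposition \ref{prop:criterion}}\label{ap:criterion}
Sums over $s\in S$ are understood. For $U\colon M\to\ms G$ and constant $u,v$, the definition of the bracket gives
\begin{equation}\label{eq:frame}
[Uu,Uv]_F=\big(F+\tau(\xi_s\otimes\partial_sU\,U^{-1})\big)(Uu)\,Uv.
\end{equation}
So an uplift satisfies $U\cdot\Theta\in W_S^+$, and $\Theta$ is geometric. Conversely, let $\Theta\in W_S^+$ be an elgebra, and put $V=I_S^\circ$ and $\mf u=\{A\in\mf e:A\cdot I_S=0\}$.

\emph{A frame with flux.} By Lemma \ref{lem:V}, $V$ defines a subalgebra of the Lie algebra $E/\on{span}\{[u,u]\}$. The corresponding local homogeneous space is a ball $M\subset T$ around $0$, with a bracket-preserving map $\chi$ from $E$ to vector fields on $M$. We have $\chi_0=\rho$ and $\ker\chi_x=\gamma_xV$, where $\gamma_x\in\ms G$ fixes $\Theta$ and depends smoothly on $x$.

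Shrinking $M$ if necessary, write $\chi_x\gamma_x=B_x\rho$, with $B_x$ in the subgroup of $\ms G$ with Lie algebra $\mf{gl}(T)$. Then $U=B\gamma^{-1}$ satisfies $\rho\,U=\chi$ and $U\cdot\Theta\in W_S^+$. By \eqref{eq:frame}, there is $F\colon M\to W_S^+$ with $[Uu,Uv]_F=U[u,v]$. By \eqref{eq:section}, $\rho$ maps $[\cdot,\cdot]_0$ to the commutator of vector fields. As $\chi$ preserves brackets, it follows that $F(E)\subset\mf u$.

Consider any element of $W_S^+$ with values in $\mf u$. By \eqref{eq:W} and \eqref{eq:lower}, it has no component of weight $-\ell$ with $\ell\notin S$. So it is the sum of a term of Romans weight and of terms $\tau(\eta\otimes A)$ with $\eta\in I_S$ and $A\in\mf u$. The latter have positive degree with respect to $\nu=\nu_S$.

\emph{The Leibniz identity.} We claim that
\begin{equation}\label{eq:C}
\pi(\xi\otimes u)\cdot F+\tau(\xi\otimes F(u))=0\qquad\text{for }\xi\in I_S,\ u\in E.
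\end{equation}
For $F=\tau(\eta\otimes A)$, equation \eqref{eq:section} turns the left-hand side into
\[-\tau\big(\eta\otimes\pi(\xi\otimes Au)+\xi\otimes\pi(\eta\otimes Au)\big).\]
This vanishes by polarisation, since $\tau(\xi_s\otimes\pi(\xi_s\otimes E))=0$ by Lemma \ref{lem:weights}.

For $F=\Theta_\mu$ of Romans weight, take $\xi=\xi_s$ and $u=x_\ell$. If $\ell=s$, both terms vanish. Otherwise they have weight $\mu+\ell-s$, which has norm at least $5$ unless $\ell\perp s$ and $\ell\in L(\mu)$. In that case the weight is long and $s\in L(\mu+\ell-s)$. On $x_s$ the two terms take the values $-\Theta_\mu(x_\ell)$ and $\Theta_\mu(x_\ell)$. This proves \eqref{eq:C}.

If $g\colon M\to\ms G$ acts trivially on $I_S$, then
\begin{equation}\label{eq:gauge}
g^{-1}[gu,gv]_F=[u,v]_{F^g},\qquad F^g=g^{-1}\cdot F+\tau(\xi_s\otimes g^{-1}\partial_sg).
\end{equation}
Now $[u,\cdot]_F=[u,\cdot]_0+F(u)$, and $[u,\cdot]_0$ is a derivation of $[\cdot,\cdot]_0$. By the infinitesimal form of \eqref{eq:gauge}, the failure of $[u,\cdot]_F$ to be a derivation of $[\cdot,\cdot]_F$ is the tensor
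\[\partial_{\rho(u)}F-\pi(\hat du)\cdot F+F(u)\cdot F-\tau\big(\xi_s\otimes\partial_s(F(u))\big).\]
By \eqref{eq:C}, this contains no derivatives of $u$. It vanishes on the frame defined by $U$, so it vanishes identically.

\emph{Removing the flux.} We use an Euler vector field, in the manner of \cite{BLM}. For the section $\varepsilon(x)=x\in T\subset E$ we have
\[[\varepsilon,\cdot]_F=\partial_\varepsilon+\nu+\varphi,\]
where $\varphi=F(\varepsilon)$ takes values in $\mf u$ and $\varphi(0)=0$. Since $\mf u$ has non-negative degrees, the equation
\[\partial_tk=-t^{-1}\,t^{\nu}\varphi(tx)\,t^{-\nu}\,k,\qquad k(0,x)=1,\]
has smooth coefficients on $[0,1]\times M$. Put $g(x)=k(1,x)$. By uniqueness, $k(t,x)=t^\nu g(tx)t^{-\nu}$. Differentiating at $t=1$ gives $g^{-1}(\partial_\varepsilon+\nu+\varphi)g=\partial_\varepsilon+\nu$.

Thus $\partial_\varepsilon+\nu=[\varepsilon,\cdot]_0$ is a derivation of both $[\cdot,\cdot]_{F^g}$ and $[\cdot,\cdot]_0$, and so it annihilates $F^g$. The component of $F^g$ of degree $j$ is therefore homogeneous of degree $-j$ in $x$. But $F^g$ is smooth, lies in $W_S^+$ and has values in $\mf u$. Hence it is zero or a constant of Romans weight, and $g^{-1}U$ is an uplift.\qed

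\end{document}
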